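\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\spread}{\mathrm{spread}}
\newcommand{\width}{\mathrm{width}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Asymptotically Optimal Index Assignment\\ for Any Number of Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to split a number among $k$ channels, without redundancy, so that
it can be located in as short an interval as possible when $l$ of the channels
fail. This amounts to filling a $k$-dimensional matrix with consecutive
integers so that the entries of every $l$-dimensional slice are close together.
For $l=1$ the optimum is the bandwidth of a product of cliques. We prove a
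lower bound and give an algorithm whose leading terms agree for every $k$ and
$l$, at equal or unequal rates. In particular, for fixed $k$ the product of $k$
cliques of size $n$ has bandwidth
\[
\binom{k}{\lfloor k/2\rfloor}\lfloor k/2\rfloor^{\lfloor k/2\rfloor}
\lceil k/2\rceil^{\lceil k/2\rceil}\Bigl(\frac nk\Bigr)^k+O(n^{k-1}).
\]
As far as we know, the leading constant had not been determined for any
$k\ge3$.
\end{abstract}

\section{Introduction.}
Suppose that an integer is cut into $k$ pieces, each of which travels over its
own channel, and that some of the channels may fail. A receiver who gets every
piece must recover the integer exactly. A receiver who misses $l$ pieces is
left with a set of candidates, and we want these to lie close together,
whichever pieces are missing. Sending one digit per channel does badly, since
the loss of the leading digit leaves almost the whole range open. Repeating the
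integer on every channel does well, but wastes most of the capacity. We
determine, up to lower order terms, the smallest uncertainty that can be
guaranteed when no capacity is wasted.

\subsection{Background}
The question is the {\em index assignment} step in the design of multiple
description scalar quantizers, studied for two channels by Vaishampayan
\cite{vaish}. Berger-Wolf and Reingold \cite{BR} took it up for $k$ channels of
rate $\log n$. They observed that with one failure the optimal distortion is
the bandwidth of the Hamming graph $K_n^k$, the cartesian product of $k$
cliques of size $n$. For fixed $k$ and large $n$, their lower bound and their
herringbone algorithm place it between about $(1-2^{-1/(k-1)})n^k$ and
$(1-2^{1-k})n^k$. The two constants agree only for $k=2$, where the bandwidth
is $n(n+1)/2-1$ by a theorem of Hendrich and Stiebitz \cite{HS}. The case $n=2$
had been solved by Harper \cite{harper66}.

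Harper \cite{harper03} improved both bounds. His lower bound rests on his
isoperimetric theorem for Hamming graphs \cite{harper99}, and for even $k$ it
is $\binom{k}{k/2}(n/2)^k$. His upper bound, for even $n$, enlarges the optimal
numbering of the hypercube and is about
$(n/2)^k\sum_{i<k}\binom{i}{\lfloor i/2\rfloor}$. Both are asymptotic to
$\sqrt{2/(\pi k)}\,n^k$ as $k\to\infty$, but for each fixed $k\ge3$ they differ
by a constant factor. Balogh, Bezrukov, Harper, and Seress \cite{BBHS} showed
that $K_6^3$ has bandwidth $101$, and placed the constant for $k=3$ between
$0.4439$ and $0.4497$.\footnote{The general bounds of \cite{harper03} and these
two decimals are quoted from memory. They serve only for comparison, and no
proof below uses them.} Van Dam and Sotirov \cite{DS} computed bounds for small
cases.

Berger-Wolf and Harris \cite{BH} treated cliques of unequal sizes. The lower
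bound they state for $k\ge3$ is too large: it gives $108$ for $K_6^3$. For
several failures, Wang, Cao, Lv, and Lu \cite{WCLL} found the exact answer when
$n=2$, and the order of magnitude $l\,n^k/\sqrt k$ when $k$ is large. The
constants that we obtain for one failure also occur in a different problem,
namely in the hypergraphs without tight Hamilton cycles constructed by Han and
Zhao \cite{HZ}; see \cite{LWZZ} for recent work on that problem.

\subsection{Problem Statement}
Fix integers $k\ge2$ and $1\le l\le k-1$. Channel $i$ carries one of $n_i$
symbols, and the source is one of the $m=n_1n_2\cdots n_k$ integers
$0,\dots,m-1$. An encoding assigns to each integer its own $k$-tuple of
symbols, that is, its own cell in an $n_1\times\cdots\times n_k$ matrix. When
$l$ channels fail, the receiver knows $k-l$ coordinates of the cell. The
candidates therefore fill an $l$-dimensional slice, and the distortion is the
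difference between the largest and the smallest of them. We seek
\[
D_l=D_l(n_1,\dots,n_k),
\]
the minimum, over all encodings, of the largest such difference. Thus $D_1$ is
the bandwidth of $K_{n_1}\times\cdots\times K_{n_k}$.

\subsection{Notation and Terminology}
\begin{itemize}
\item {\em Arrangement} -- a bijection $A$ from the cells $x=(x_1,\dots,x_k)$,
$0\le x_i<n_i$, to $\{0,\dots,m-1\}$.
\item {\em Slice} -- the set of cells obtained by fixing some of the
coordinates. A {\em line} has one free coordinate. A {\em section} is a slice
$(y,*,\dots,*)$ in which only the first coordinate is fixed.
\item {\em Distance} -- the number of coordinates in which two cells differ.
\item {\em Spread}, $\spread(A)$ -- the maximum of $|A(x)-A(y)|$ over cells at
distance at most $l$. Thus $D_l=\min_A\spread(A)$.
\item {\em Boundary}, $\partial S$ -- the cells outside $S$ that are within
distance $l$ of $S$.
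\item {\em Width}, $\width(A)$ -- the maximum of $|\partial S_t|$ over
$1\le t\le m$, where $S_t=\{x:A(x)<t\}$.
\item $\Bin(d,p)$ -- a binomial random variable. We write $q=1-p$ and
$q_i=1-p_i$.
\end{itemize}

\section{Results}
The answer is governed by the constant
\begin{equation}\label{beta}
\beta=\beta_{k,l}=\min_{0\le p\le1}\ \max_{j\in\mathbb Z}\
\Pr\bigl(j\le\Bin(k-1,p)<j+l\bigr).
\end{equation}
In Section \ref{matrix} we prove that, for all $n_1,\dots,n_k$,
\begin{equation}\label{main}
\beta m-1\ \le\ D_l\ \le\
\Bigl(1+\frac1{n_k}\Bigr)\Bigl(\beta+\sum_{i<k}\frac1{2n_i}\Bigr)m-1.
\end{equation}
Section \ref{many} evaluates $\beta_{k,l}$ in closed form. Sections \ref{one}
and \ref{unequal} draw the consequences for one failure and for unequal rates.

The usual way to bound the spread from below is to find one size $t$ at which
every set has a large boundary. That method cannot give (\ref{main}). Take
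$k=3$ and $l=1$, so that $\beta=4/9$, and mark a fraction $p$ of the indices in
each coordinate of a large cube. The cells with no marked index have a boundary
of density $3pq^2$, and the cells with at most one have a boundary of density
$3p^2q$. Both families contain sets of every density. The boundary reaches
$4/9$ only at density $8/27$ in the first family, and only at density $7/27$ in
the second. So at every density one of them stays below $4/9$, by a uniform
margin. We must use the fact that the sets $S_t$ grow one cell at a time.

The lower bound is proved in three stages.
\begin{enumerate}
\item We sort the arrangement and replace each $S_t$ by the function that gives
the distance from $S_t$.
\item If $\partial S_t$ has density below $\beta$, we fix the coordinates one
at a time, keeping the density below $\beta$. We end at a cell that is either
in $S_t$ or beyond its boundary, and call the function {\em low} or {\em high}
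accordingly. As $t$ grows, the function must change from high to low. At that
moment we obtain a low and a high function in $k-1$ dimensions that differ by
at most $1$.
\item We show that no such pair exists. An extremal pair has two indices in
each coordinate and is symmetric, so it can be compared directly with
(\ref{beta}).
\end{enumerate}
Sorting is used in \cite{BR}, and is a form of the standard compression
technique. Reducing to two-point distributions and then equalizing their
parameters goes back to Hoeffding \cite{hoeffding}, and the symmetric
configurations we reach are the weighted Hamming balls of Harper
\cite{harper99}. Choosing a side for every small boundary is in the spirit of
the blockages of Bienstock, Robertson, Seymour, and Thomas \cite{BRST}. The
proofs of our three theorems do not rely on any result from these papers.

\subsection{The Completely Filled Matrix}\label{matrix}

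\begin{definition}
An arrangement is {\em monotonic} if it increases along every line.
\end{definition}

\begin{lemma}\label{sorting}
For every arrangement $A$ there is a monotonic arrangement $A'$ with
$\width(A')\le\width(A)\le\spread(A)$.
\end{lemma}
\begin{proof}
The numbers in $\partial S_t$ lie between $t$ and $t-1+\spread(A)$. This gives
the second inequality.

Sort all the lines in direction $i$. In each of them $S_t$ keeps its number of
cells and becomes an initial segment. Fix such a line $\Lambda$, and count its
cells within distance $l$ of $S_t$. If $S_t$ meets a parallel line at distance
at most $l-1$ from $\Lambda$ (possibly $\Lambda$ itself), all of $\Lambda$ is
counted, both before and after sorting. Otherwise we count the union of the
projections onto $\Lambda$ of the sets $S_t\cap\Lambda'$, where $\Lambda'$ runs
over the parallel lines at distance exactly $l$. After sorting these
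projections are nested and have the same sizes as before, so their union is no
larger. Hence $|\partial S_t|$ does not increase.

A sort that moves any number strictly increases $\sum_xA(x)(x_1+\dots+x_k)$.
Repeated sorting therefore ends in a monotonic arrangement.
\end{proof}

We will deform the matrix continuously, so we allow its indices to carry
weights.

\begin{definition}
A {\em weighted matrix} of dimension $d\ge0$ is a product of $d$ finite
linearly ordered index sets, each with a probability distribution. Indices of
weight zero are allowed. Cells are weighted by the product distribution, and a
slice inherits the weights of its free coordinates.

A {\em staircase} is an integer-valued function $g$ on a weighted matrix that
is nondecreasing along every line and takes values differing by at most $1$ on
every line. Its {\em load} is
\[
F(g)=\Pr(1\le g\le l),
\]
and it is {\em light} if $F(g)<\beta$. Two staircases on the same weighted
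matrix are {\em close} if they differ by at most $1$ in every cell.
\end{definition}

\begin{definition}
A cell $x$ is an {\em exit} of $g$ if the restriction of $g$ to the slice
$(x_1,\dots,x_r,*,\dots,*)$ is light for every $r=0,1,\dots,d$. The staircase
is {\em low} if it has an exit with $g(x)\le0$, and {\em high} if it has an
exit with $g(x)>l$. A {\em clash} is a pair $(g,h)$ of close staircases with
$g$ low and $h$ high.
\end{definition}

The case $r=0$ shows that only light staircases have exits. Since $\beta\le1$,
the case $r=d$ shows that an exit has $g(x)\le0$ or $g(x)>l$. We note three
further facts.
\begin{itemize}
\item[(F1)] A light staircase has an exit of positive weight, so it is low or
high. Indeed, its load is the weighted average of the loads of its sections, so
some section of positive weight is light, and we can repeat the argument there.
\item[(F2)] Any two sections of a staircase are close. If $d\ge1$, a low
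staircase has a low section and a high staircase has a high section.
\item[(F3)] An exit remains an exit under small changes of the weights.
\end{itemize}

\begin{lemma}\label{clash}
There is no clash of dimension at most $k-1$.
\end{lemma}
\begin{proof}
Suppose that there is one, and let $d\le k-1$ be the smallest dimension in
which a clash exists. A clash has cells $x,y$ with
$l+1\le h(y)-g(x)\le d+1$, so $d\ge l\ge1$.

By (F2) and the choice of $d$, no $d$-dimensional staircase is both low and
high. So every light staircase of dimension $d$ has exactly one of the two
{\em types}, and by (F1) the type can be read at an exit of positive weight.
This has three consequences in dimension $d$.
\begin{itemize}
\item[(a)] Inserting or deleting an index of weight zero does not change the
type of a light staircase, provided that the result is a staircase. Exits of
positive weight are unaffected.
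\item[(b)] Moving the weights along a continuous path on which the staircase
stays light does not change its type. By (F3), the type is locally constant
along the path.
\item[(c)] In a clash, no index has weight $1$. Otherwise the restrictions to
that index would form a clash of dimension $d-1$.
\end{itemize}
For a pair $G=(g,h)$ put
\[
\Phi=\bigl(F(g),F(h)\bigr),\qquad M=\max\{F(g),F(h)\},\qquad
\Delta=F(g)-F(h).
\]
Every clash has $M<\beta$.

\medskip\noindent{\em Step 1: an extremal clash with two indices in each
coordinate.}
Take any clash and any coordinate. The point $\Phi\in\mathbb R^2$ is the
weighted average of the points $\Phi_y$ obtained by fixing this coordinate to
$y$. Move from $\Phi$ in the direction $(-1,-1)$ as far as the convex hull of
the $\Phi_y$ allows. The point reached is a convex combination of at most two
of the $\Phi_y$. Change the weights in this coordinate linearly to the
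coefficients of that combination. Neither load increases, so by (b) we still
have a clash. Now delete the indices of weight zero; by (c), exactly two
indices remain. Doing this in every coordinate gives a clash on $\{0,1\}^d$
without increasing $M$. Write $p_i$ for the weight of the index $1$ in
coordinate $i$.

Only finitely many pairs of functions on $\{0,1\}^d$ can occur in a clash,
because $g\le d$, $h\ge l+1-d$, and $|g-h|\le1$. Fix such a pair and a number
$b_0<\beta$. The set of $(p_1,\dots,p_d)\in[0,1]^d$ for which the pair is a
clash with $M\le b_0$ is closed: at a limit point both staircases are light,
and by (F3) they have the same types as at nearby points. Therefore $M$ attains
a minimum $b<\beta$ over all clashes of dimension $d$, and attains it on
$\{0,1\}^d$. Among the clashes on $\{0,1\}^d$ with $M=b$, choose $G=(g,h)$ with
\begin{equation}\label{tie}
\sum_x\bigl(g(x)+h(x)\bigr)\quad\text{as small as possible.}
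\end{equation}
By (c), $0<p_i<1$ for all $i$.

\medskip\noindent{\em Step 2: the two loads are equal.}
Both loads are affine functions of $p_i$. If their slopes had a nonnegative
product, we could move $p_i$ all the way to $0$ or to $1$ without increasing
either load, contrary to (b) and (c). So the slopes are nonzero and have
opposite signs. If the loads were unequal, a small change of $p_i$ would then
decrease $M$. Hence
\[
F(g)=F(h)=b,\qquad\text{and}\qquad
\partial\Delta/\partial p_i\ne0\ \text{ for every }i.
\]

\medskip\noindent{\em Step 3: the clash is symmetric.}
We show that all the $p_i$ are equal, and that $g$ and $h$ are invariant under
permutations of the coordinates. There is nothing to prove if $d=1$. Otherwise
fix two coordinates $i\ne j$. By Step 2 there is a $\lambda\in(0,1)$ such that
\[
L=\lambda F(g)+(1-\lambda)F(h)
\]
satisfies $\partial L/\partial p_i=0$ at our clash. Note that $M=L$ whenever
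$\Delta=0$.

Let $G_{00},G_{01},G_{10},G_{11}$ be the restrictions of $G$ to the four values
of $(x_i,x_j)$. They are pairs of functions of the other $d-2$ coordinates. Let
$G^-$ and $G^+$ be the minimum and the maximum of $G_{01}$ and $G_{10}$, taken
in each cell and in each member of the pair. These are again pairs of close
staircases, and
\begin{equation}\label{modular}
\Phi(G^-)+\Phi(G^+)=\Phi(G_{01})+\Phi(G_{10}).
\end{equation}
Moreover, each $H\in\{G_{01},G_{10},G^-,G^+\}$ satisfies
\begin{equation}\label{sandwich}
G_{00}\le H\le G_{00}+1,\qquad G_{11}-1\le H\le G_{11}.
\end{equation}

Choose $\sigma\in\{01,10\}$ and $H\in\{G^-,G^+\}$, and let $y$ be the value of
$x_j$ in $\sigma$. Insert a new index in coordinate $j$, just below $y$ if
$H=G^-$ and just above $y$ if $H=G^+$. Fill the new cells with a copy of the
slice $x_j=y$, except that $G_\sigma$ is replaced by $H$. By (\ref{sandwich})
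and $G^-\le G_\sigma\le G^+$, the result is a pair of close staircases.
Transfer a fraction $\eps\in[0,1]$ of the weight of $y$ to the new index. This
adds
\begin{equation}\label{change}
\eps\,w_\sigma\bigl(\Phi(H)-\Phi(G_\sigma)\bigr)
\end{equation}
to $\Phi$, where $w_{01}=q_ip_j$ and $w_{10}=p_iq_j$. We regard $\Phi$, $L$,
and $\Delta$ as polynomials in $(p_i,p_j,\eps)$. The {\em base point} is given
by the original weights and $\eps=0$.

By (a) and (F3), all parameter values near the base point with $\eps\ge0$ give
clashes. Those with $\Delta=0$ therefore have $L\ge b$. Since
$\partial\Delta/\partial p_i\ne0$, the equation $\Delta=0$ determines $p_i$
locally as a smooth function of $(p_j,\eps)$. Since also
$\partial L/\partial p_i=0$, the chain rule gives
\[
\partial L/\partial p_j=0,\qquad\partial L/\partial\eps\ge0
\]
at the base point. By (\ref{change}), the inequality says that
$L(H)\ge L(G_\sigma)$. This holds for all four choices of $\sigma$ and $H$, so
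(\ref{modular}) forces $L(G^-)$, $L(G^+)$, $L(G_{01})$, and $L(G_{10})$ to have
a common value $L_*$. Consequently, for all values of the parameters,
\[
L=L_*+\alpha\,q_iq_j+\alpha'p_ip_j,\qquad
\alpha=L(G_{00})-L_*,\quad\alpha'=L(G_{11})-L_*.
\]
In particular, $L$ does not depend on $\eps$. The vanishing of the two partial
derivatives at the base point reads
\begin{equation}\label{critical}
\alpha=(\alpha+\alpha')p_j=(\alpha+\alpha')p_i.
\end{equation}

Suppose that $\alpha+\alpha'=0$. Then $\alpha=\alpha'=0$, and $L=b$ for all
$(p_i,p_j)$. With $\eps=0$, the equation $\Delta=0$ defines a line, a pair of
lines, or a hyperbola in the $(p_i,p_j)$-plane. This set contains a path from
the base point to the boundary of the unit square. Along the path $M=b$, which
contradicts (b) and (c).

So $\alpha+\alpha'\ne0$, and (\ref{critical}) gives $p_i=p_j$. If we add $\xi$
to $p_i$ and $\eta$ to $p_j$, then
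\begin{equation}\label{saddle}
L=b+(\alpha+\alpha')\,\xi\eta.
\end{equation}

Now take $H=G^-$ and either value of $\sigma$. We claim that
$\Delta(G^-)=\Delta(G_\sigma)$. If not, $\partial\Delta/\partial\eps\ne0$ at
the base point. Choose a direction $(\xi,\eta)$ with
$(\alpha+\alpha')\xi\eta<0$ in which $\Delta$ has a nonzero derivative. This is
possible because the first condition is open and
$\partial\Delta/\partial p_i\ne0$. Replacing $(\xi,\eta)$ by $(-\xi,-\eta)$ if
necessary, we may assume that this derivative and $\partial\Delta/\partial\eps$
have opposite signs. After a sufficiently small step in this direction, a small
$\eps>0$ restores $\Delta=0$. By (\ref{saddle}), the result is a clash with
$M=L<b$, which is impossible. The claim follows.

Since $L$ and $\Delta$ determine $\Phi$, we have $\Phi(G^-)=\Phi(G_\sigma)$. We
can therefore raise $\eps$ from $0$ to $1$ without changing either load, and
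then delete the old index $y$. By (a) and (b), this gives a clash on
$\{0,1\}^d$ with $M=b$, in which $G_\sigma$ has been replaced by
$G^-\le G_\sigma$. By (\ref{tie}), $G_\sigma=G^-$. This holds for both values
of $\sigma$, so $G_{01}=G_{10}$. As $i$ and $j$ were arbitrary, the clash is
symmetric.

\medskip\noindent{\em Step 4: there is no symmetric clash.}
We now have $p_1=\dots=p_d=p\in(0,1)$, and
\[
g(x)=\phi(x_1+\dots+x_d),\qquad h(x)=\psi(x_1+\dots+x_d),
\]
where $\phi$ and $\psi$ rise in steps of $0$ or $1$ and $|\phi-\psi|\le1$. Let
$X=\Bin(d,p)$ and $\pi_s=\Pr(X=s)$. Choose an interval
$J=\{j,\dots,j+l-1\}\subseteq\{0,\dots,d\}$ that maximizes $\Pr(X\in J)$.
Adding an independent $\Bin(k-1-d,p)$ to $X$ cannot increase the largest
probability of $l$ consecutive values, so $\Pr(X\in J)\ge\beta$ by
(\ref{beta}). Since $g$ is light, $\phi$ takes a value outside $[1,l]$ on $J$.
That is,
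\[
\phi(j)\le0\qquad\text{or}\qquad\phi(j+l-1)>l.
\]
The same is true of $\psi$.

We claim that for any light staircase of this form, the first alternative
implies that it is low. Let $a\ge j$ be the largest integer with
$\phi(a)\le0$, and let $c$ be the largest with $\phi(c)\le l$. The load is
$\Pr(a<X\le c)$, and either $c=d$ or $a+l\le c<d$. We lower the common weight
$p$ to $0$ and show that the load does not increase. This is clear if $c=d$.
Otherwise, the derivative of the load with respect to $p$ is
\[
\frac{(d-a)\pi_a-(d-c)\pi_c}{1-p}.
\]
The choice of $J$ gives $\pi_{j+l}\le\pi_j$. Since $\log\pi_s$ is concave in
$s$, and $a\ge j$ and $c\ge j+l$, it follows that $\pi_c\le\pi_a$. The ratio
$\pi_c/\pi_a$ decreases as $p$ is lowered, so the derivative stays nonnegative.
At $p=0$ the only cell of positive weight is $(0,\dots,0)$, and $\phi(0)\le0$.
By (b), the staircase is low.

Reverse the order of the indices and replace the staircase by $l+1$ minus
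itself. The claim then shows that the second alternative implies that the
staircase is high. Since $g$ is not high and $h$ is not low, we must have
$\phi(j)\le0$ and $\psi(j+l-1)\ge l+1$. But then $\psi(j)\ge2$, contradicting
$|\phi-\psi|\le1$.
\end{proof}

The lower bound now follows by watching the sets $S_t$ grow.

\begin{theorem}\label{lower}
Every arrangement $A$ of an $n_1\times\cdots\times n_k$ matrix satisfies
\[
\spread(A)\ge\width(A)\ge\beta_{k,l}\,m-1.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{sorting} it is enough to bound the width of a monotonic $A$. Give
every coordinate uniform weights, and suppose that $\width(A)+1<\beta m$.

For $1\le t\le m$, let $g_t(x)$ be the distance from $x$ to $S_t$. It varies by
at most $1$ on a line. It is also nondecreasing. Indeed, let $x\le y$
coordinatewise and $z\in S_t$. The coordinatewise minimum of $x$ and $z$ lies
in $S_t$ by monotonicity, and it differs from $x$ only in coordinates with
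$z_i<x_i\le y_i$. Hence $g_t$ is a staircase. For $-l\le t\le0$ put
$g_t=g_1+1-t$. Then $g_{-l}>l$ everywhere and $g_m=0$ everywhere.

For $-l\le t<m$, let $U_t$ be the set of cells in which at least one of $g_t$
and $g_{t+1}$ lies in $[1,l]$. If $t\le0$, then $g_t$ and $g_{t+1}$ are close
and $U_t\subseteq S_1\cup\partial S_1$. If $t\ge1$, let $z$ be the cell that
contains $t$. By monotonicity $z\ne(0,\dots,0)$, and $z$ has a neighbor in
$S_t$. So $g_t$ and $g_{t+1}$ are again close, and
$U_t\subseteq\{z\}\cup\partial S_{t+1}$. In both cases
\[
|U_t|\le\width(A)+1<\beta m.
\]
In particular, every $g_t$ is light.

The staircase $g_{-l}$ is high and $g_m$ is not. So for some $t$, the staircase
$g_t$ is high and $g_{t+1}$ is low. Choose a section in which $U_t$ has density
less than $\beta$, and let $h$ and $g$ be the restrictions of $g_t$ and
$g_{t+1}$ to it. They are light and close. By (F2), $h$ is close to a high
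section of $g_t$. By Lemma \ref{clash} it is not low, so it is high. In the
same way, $g$ is low. Thus $(g,h)$ is a clash of dimension $k-1$, contradicting
Lemma \ref{clash}.
\end{proof}

\medskip\noindent{\bf The algorithm.}
\smallskip

Harper's numbering \cite{harper03} cuts every coordinate in half and fills the
resulting blocks level by level. We keep the levels and make two changes. The
cut need not be in the middle. The last coordinate is not cut at all, and is
used instead to order the cells within a level. Let $p$ attain the minimum in
(\ref{beta}); its value is given in Theorem \ref{constant}.

\medskip\noindent{\bf Algorithm LEVELS:}
\begin{enumerate}
\item For each $i<k$, let $r_i$ be an integer nearest to $pn_i$, and mark the
last $r_i$ indices of coordinate $i$. The {\em level} of a cell is the number
of marked indices among its first $k-1$ coordinates.
\item Place $0,1,\dots,m-1$ in the cells in order of increasing level. Within a
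level, proceed in order of increasing $x_k$, breaking ties arbitrarily.
\end{enumerate}
An example is shown in Figure \ref{example}.

\begin{figure}[ht]
\[
\begin{array}{|cc|c|}\hline 0&1&12\\2&3&15\\\hline 13&14&24\\\hline\end{array}
\qquad
\begin{array}{|cc|c|}\hline 4&5&16\\6&7&19\\\hline 17&18&25\\\hline\end{array}
\qquad
\begin{array}{|cc|c|}\hline 8&9&20\\10&11&23\\\hline 21&22&26\\\hline\end{array}
\]
\caption{The slices $x_3=0,1,2$ of an arrangement produced by LEVELS for
$k=n=3$, $l=1$, and $p=1/3$. The spread is $13$.}
\label{example}
\end{figure}

\begin{theorem}\label{upper}
LEVELS produces an arrangement of spread at most
\[
\Bigl(1+\frac1{n_k}\Bigr)(\beta_{k,l}+\rho)\,m-1,\qquad\text{where}\quad
\rho=\sum_{i<k}\Bigl|\frac{r_i}{n_i}-p\Bigr|\le\sum_{i<k}\frac1{2n_i}.
\]
\end{theorem}
\begin{proof}
Let $N_j$ be the number of tuples $(x_1,\dots,x_{k-1})$ of level $j$. Put
$V_j=N_j+\dots+N_{j+l-1}$ and $V=\max_jV_j$. Take cells $x,y$ at distance at
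most $l$ with $A(x)<A(y)$, and let $j$ be the level of $x$. The level of $y$ is
between $j$ and $j+l$.

If it is less than $j+l$, then $A(x)$ and $A(y)$ belong to a run of $n_kV_j$
consecutive numbers. If it equals $j+l$, then $x$ and $y$ differ in $l$ of the
first $k-1$ coordinates, so $x_k=y_k=z$ for some $z$. The number of integers
from $A(x)$ to $A(y)$ inclusive is then at most
\[
(n_k-z)N_j+n_k\sum_{j<i<j+l}N_i+(z+1)N_{j+l}
\ \le\ (n_k-z)V_j+(z+1)V_{j+1}.
\]
In both cases $A(y)-A(x)\le(n_k+1)V-1$.

The level of a random tuple is a sum of independent Bernoulli variables with
means $r_i/n_i$. Coupling each of them with a Bernoulli variable of mean $p$,
we can make the level equal to $\Bin(k-1,p)$ with probability at least
$1-\rho$. Hence $V\le(\beta+\rho)\,m/n_k$.
\end{proof}

Theorems \ref{lower} and \ref{upper} together give (\ref{main}). Consider also
the graph that joins cells at distance at most $l$. The minimum of $\width(A)$
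is its vertex separation number, which equals its pathwidth by a theorem of
Kinnersley \cite{kinnersley}. So (\ref{main}) holds for the pathwidth as well.

\subsection{Arbitrary Number of Channels Failing: The Constant}\label{many}

It remains to solve the one-variable problem (\ref{beta}). The best cut turns
out to depend on the parity of the number of surviving channels.

\begin{theorem}\label{constant}
Let $a=\lceil(k-l)/2\rceil$. Let $p=1/2$ if $k-l$ is odd, and let $p\in(0,1)$
be given by
\[
\Bigl(\frac p{1-p}\Bigr)^l=\frac{k-l}{k+l}
\]
if $k-l$ is even. Then $p$ attains the minimum in {\rm(\ref{beta})}, and
\[
\beta_{k,l}=\sum_{i=a}^{a+l-1}\binom ki p^i(1-p)^{k-i}.
\]
\end{theorem}
\begin{proof}
Let $p$ vary, and use the parameter $\theta=\log(p/q)$. Put
\[
W_j(\theta)=\Pr\bigl(j\le\Bin(k-1,p)<j+l\bigr).
\]
Only $0\le j\le k-l$ need be considered in (\ref{beta}). For $0\le j<k-l$, the
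difference $W_{j+1}-W_j$ has the sign of $\theta-\theta_j$, where
\[
\theta_j=\frac1l\sum_{i=j+1}^{j+l}\log\frac i{k-i}.
\]
The $\theta_j$ increase with $j$. So $W_j$ is the largest of these functions on
$[\theta_{j-1},\theta_j]$, with the conventions $\theta_{-1}=-\infty$ and
$\theta_{k-l}=\infty$. Put $\gamma_j=W_j(\theta_j)=W_{j+1}(\theta_j)$.
Exchanging $p$ and $q$ shows that $\gamma_j=\gamma_{k-l-1-j}$.

The function $W_0$ decreases and $W_{k-l}$ increases. For $0<j<k-l$, put
$c=k-l-j\ge1$. Differentiation with respect to $\theta$ gives
\begin{align*}
W_j'(\theta)&=j\binom{k-1}{j}p^jq^{c+l}-(j+l)\binom{k-1}{j+l}p^{j+l}q^c\\
&=C\,\omega(\theta)\sinh\frac{l(\theta^*-\theta)}2,
\end{align*}
where $C>0$ does not depend on $\theta$, and
\[
\omega(\theta)=p^{j+l/2}q^{c+l/2},\qquad
\theta^*=\frac1l\sum_{i=0}^{l-1}\log\frac{j+i}{c+i}.
\]
Thus $W_j$ first rises and then falls, and its minimum on
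$[\theta_{j-1},\theta_j]$ is at an endpoint. It follows that
$\beta=\min_j\gamma_j$.

We claim that $\gamma_j\le\gamma_{j-1}$ when $1\le j\le c$. We have
\[
s_0:=\theta^*-\theta_{j-1}=\frac1l\log\frac{c+l}c\ \le\
\frac1l\log\frac{j+l}j=\theta_j-\theta^*,
\]
and $\gamma_j-\gamma_{j-1}$ is the integral of $W_j'$ over
$[\theta_{j-1},\theta_j]$. So it is enough to show that
$\omega(\theta^*+s)\ge\omega(\theta^*-s)$ for $0\le s\le s_0$. Since
$(\log\omega)'=j+l/2-kp(\theta)$, this will follow from
\begin{equation}\label{need}
p(\theta^*+s)+p(\theta^*-s)\le\frac{2j+l}k\qquad(0\le s\le s_0).
\end{equation}
Put $u=j+(l-1)/2$ and $v=c+(l-1)/2$, so that $u\le v$ and $u+v+1=k$. The
function $i\mapsto\log\frac{j+i}{c+i}$ is concave, so $\theta^*\le\log(u/v)$.
As $p(\theta)$ is increasing, the left side of (\ref{need}) is at most
\[
\frac{ue^s}{ue^s+v}+\frac{ue^{-s}}{ue^{-s}+v}
=1-\frac{v^2-u^2}{(u+v)^2+2uv(\cosh s-1)}.
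\]
The right side of (\ref{need}) equals $1-(v-u)/(u+v+1)$. It therefore suffices
to check that $2uv(\cosh s-1)\le u+v$. By the Cauchy--Schwarz inequality,
\[
s_0^2=\Bigl(\frac1l\int_c^{c+l}\frac{dt}t\Bigr)^2
\le\frac1l\int_c^{c+l}\frac{dt}{t^2}=\frac1{c(c+l)}\le\frac1v\le1.
\]
Hence $\cosh s-1\le s^2\le1/v$, and $2uv(\cosh s-1)\le2u\le u+v$. This proves
the claim.

By the claim and the symmetry of the $\gamma_j$, the minimum is $\gamma_{a-1}$.
The product $e^{l\theta_{a-1}}=\prod_{i=a}^{a+l-1}i/(k-i)$ equals $1$ if $k-l$
is odd and $(k-l)/(k+l)$ if $k-l$ is even, which gives the stated $p$. At this
point $W_{a-1}=W_a$, so
\[
\beta=pW_{a-1}+qW_a=\Pr\bigl(a\le\Bin(k,p)<a+l\bigr).\qedhere
\]
\end{proof}

For example, $\beta_{4,2}=3\sqrt3-9/2\approx0.696$ and $\beta_{5,2}=5/8$. The
guarantee of the herringbone algorithm \cite{BR} has leading constant
$1-2^{1-k}$ for every $l$, and this equals $\beta_{k,l}$ only when $l=k-1$.
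Note also that the one arrangement with $p=1/2$ is asymptotically optimal for
all odd numbers of surviving channels at the same time.

\subsection{The Completely Filled Cube: One Channel Failing}\label{one}

For $l=1$, Theorem \ref{constant} gives $a=\lfloor k/2\rfloor$ and
$p=\lfloor k/2\rfloor/k$. Substituting in Theorems \ref{lower} and \ref{upper},
we obtain the following.

\begin{corollary}\label{cube}
For every fixed $k\ge2$, the bandwidth and the pathwidth of $K_n^k$ are both
$\beta_{k,1}n^k+O(n^{k-1})$, where
\[
\beta_{k,1}=\binom k{\lfloor k/2\rfloor}
\frac{\lfloor k/2\rfloor^{\lfloor k/2\rfloor}
\lceil k/2\rceil^{\lceil k/2\rceil}}{k^k}.
\]
If $k$ and $n$ are both even, or if $k$ divides $n$, then $\rho=0$ and both
parameters lie between
\[
LB=\beta_{k,1}n^k-1\qquad\text{and}\qquad UB=\beta_{k,1}(n^k+n^{k-1})-1.
\]
\end{corollary}

For $k=2$ and even $n$, the value $UB$ is the exact bandwidth found in
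\cite{HS}. Table \ref{compare} compares the corollary with earlier bounds. For
even $k$ our lower bound has the same constant as Harper's, and it is the
arrangement that closes the gap. For $k=3$ both bounds are improved, and we saw
at the start of Section 2 that the new lower bound is out of reach of any
isoperimetric inequality applied at a single size.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|cc|cc|c|}
\hline
&\multicolumn{2}{c|}{Berger-Wolf and Reingold}
&\multicolumn{2}{c|}{Later work \cite{BBHS,harper03}}&Corollary \ref{cube}\\
$k$&lower&upper&lower&upper&exact\\
\hline
3&0.2929&0.7500&0.4439&0.4497&$4/9\approx0.4444$\\
4&0.2063&0.8750&0.3750&0.4375&$3/8=0.3750$\\
5&0.1591&0.9375&&0.4063&$216/625=0.3456$\\
6&0.1294&0.9688&0.3125&0.3594&$5/16=0.3125$\\
\hline
\end{tabular}
\end{center}
\caption{The coefficient of $n^k$ in bounds on the bandwidth of $K_n^k$. We
have not evaluated Harper's lower bound for $k=5$.}
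\label{compare}
\end{table}

\subsection{Unequal Channel Rates}\label{unequal}

Neither bound in (\ref{main}) assumes that the $n_i$ are equal.

\begin{corollary}
For fixed $k$ and $l$,
\[
D_l(n_1,\dots,n_k)=\Bigl(\beta_{k,l}+O\bigl(1/\min_in_i\bigr)\Bigr)
n_1n_2\cdots n_k.
\]
\end{corollary}

So when all the rates are large, the optimal distortion depends to first order
only on the total rate, and not on how it is shared among the channels.
Sometimes one fast channel is enough. If $k-l$ is odd and $n_1,\dots,n_{k-1}$
are even, then $\rho=0$. In that case $D_l+1$ lies between $\beta m$ and
$(1+1/n_k)\beta m$, even if the first $k-1$ channels carry a single bit each.

\section{Conclusions}
We have found the leading term of the optimal distortion for an index
assignment without redundancy, for every number of channels and every number of
failures. The case of one failure gives the asymptotic bandwidth and pathwidth
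of Hamming graphs in every fixed dimension. The optimum is approached by a
simple level-by-level algorithm, and the matching lower bound comes from
following the whole sequence of initial segments of an arrangement.

For $k\ge3$ our two bounds still differ by a term of order $n^{k-1}$, so the
exact bandwidth remains open. We have also not treated matrices that are only
partly filled, which correspond to encodings with redundancy.

\begin{thebibliography}{99}

\bibitem{BBHS} J. Balogh, S. L. Bezrukov, L. H. Harper, and \'A. Seress, On the
bandwidth of 3-dimensional Hamming graphs, {\em Theoret. Comput. Sci.} 407
(2008), 488--495.

\bibitem{BH} T. Y. Berger-Wolf and M. A. Harris, Sharp bounds for bandwidth of
clique products, arXiv:cs/0305051.

\bibitem{BR} T. Y. Berger-Wolf and E. M. Reingold, Index assignment for
multichannel communication under failure, {\em IEEE Trans. Inform. Theory} 48
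(2002), 2656--2668; arXiv:cs/0011045.

\bibitem{BRST} D. Bienstock, N. Robertson, P. Seymour, and R. Thomas, Quickly
excluding a forest, {\em J. Combin. Theory Ser. B} 52 (1991), 274--283.

\bibitem{DS} E. R. van Dam and R. Sotirov, On bounding the bandwidth of graphs
with symmetry, {\em INFORMS J. Comput.} 27 (2015), 75--88.

\bibitem{HZ} J. Han and Y. Zhao, Forbidding Hamilton cycles in uniform
hypergraphs, {\em J. Combin. Theory Ser. A} 143 (2016), 107--115.

\bibitem{harper66} L. H. Harper, Optimal numberings and isoperimetric problems
on graphs, {\em J. Combin. Theory} 1 (1966), 385--393.

\bibitem{harper99} L. H. Harper, On an isoperimetric problem for Hamming
graphs, {\em Discrete Appl. Math.} 95 (1999), 285--309.

\bibitem{harper03} L. H. Harper, On the bandwidth of a Hamming graph,
{\em Theoret. Comput. Sci.} 301 (2003), 491--498.

\bibitem{HS} U. Hendrich and M. Stiebitz, On the bandwidth of graph products,
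{\em J. Inform. Process. Cybernet.} 28 (1992), 113--125.

\bibitem{hoeffding} W. Hoeffding, On the distribution of the number of
successes in independent trials, {\em Ann. Math. Statist.} 27 (1956), 713--721.

\bibitem{kinnersley} N. G. Kinnersley, The vertex separation number of a graph
equals its path-width, {\em Inform. Process. Lett.} 42 (1992), 345--350.

\bibitem{LWZZ} H. Lin, G. Wang, J. Zhang, and W. Zhou, Large tight components
and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.

\bibitem{vaish} V. A. Vaishampayan, Design of multiple description scalar
quantizers, {\em IEEE Trans. Inform. Theory} 39 (1993), 821--834.

\bibitem{WCLL} Y. Wang, M. Cao, Z. Lv, and M. Lu, Treewidth of generalized
Hamming graph, bipartite Kneser graph and generalized Petersen graph,
arXiv:2403.12549.

\end{thebibliography}
\end{document}
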